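# Multi-parameter singular integrals on Banach-valued functions: the optimal class of spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hytönen, Martikainen and Vuorinen proved that bi-parameter Calderón–Zygmund operators are bounded on $L^q(L^p(E))$ when $E$ is a UMD function lattice. We prove this for every UMD space with Pisier's property $(\alpha)$, which is the largest possible class. No cancellation of the form $T1=0$ is assumed. The result holds in any number of parameters, with product $A_p$ weights, and in the sense of $\mathcal R$-boundedness. We also prove that all full multi-parameter paraproducts with product BMO symbols are bounded for every UMD space, even without $(\alpha)$.

## 1. Introduction

Let $\mathbb R^d=\mathbb R^{d_1}\times\dots\times\mathbb R^{d_N}$. An *$N$-parameter Calderón–Zygmund operator* (CZO) is a singular integral satisfying the kernel and $T1$-type assumptions of Martikainen [Ma] for $N=2$, or of Ou [Ou] for general $N$. This is Journé's class [Jo], with all partial adjoints bounded on $L^2$; see [Ou]. A family of CZOs is *uniform* if its members satisfy these assumptions with the same constants and the same Hölder exponent $\delta$.

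### Previous results

For $N=1$, a single CZO is bounded on $L^p(E)$ for every UMD space $E$. This is Figiel's theorem [Fi], which uses a paraproduct estimate of Bourgain. For $N\ge2$, the results known to me restrict either the space or the operator.

* **General operators, lattices.** Hytönen, Martikainen and Vuorinen [HMV] proved that uniform families of bi-parameter CZOs are $\mathcal R$-bounded on $L^q(L^p(E))$ if $E$ is a UMD function lattice. Scalar weighted estimates are known in any number of parameters [HPW, LMV]. Passing from them to $E$-valued estimates by Rubio de Francia's method [Ru] again requires a lattice.
* **General UMD spaces with $(\alpha)$, operators without paraproducts.** See Hytönen–Portal [HP] for convolution operators, Fackler–Hytönen–Lindemulder [FHL] for Fourier multipliers with product weights, Di Plinio–Ou [DO] for paraproduct-free $T1$ theorems, and [HMV, DLMV] for cancellative shifts.

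The obstacle is the paraproducts. In [HMV, §5.1] it is suggested, but left open, that even one-parameter paraproducts form an $\mathcal R$-bounded family when $E$ is a UMD space with $(\alpha)$.

### New results

Write $A_p$ for the class of weights $w$ with
$$[w]_{A_p}=\sup_R\,\langle w\rangle_R\langle w^{1-p'}\rangle_R^{p-1}<\infty .$$
Here $R$ runs over products of cubes $R_k\subset\mathbb R^{d_k}$, and $\langle\cdot\rangle_R$ is the average over $R$.

**Theorem A.** *Let $N\ge1$, let $E$ be a UMD space with property $(\alpha)$, and let $\mathcal T$ be a uniform family of $N$-parameter CZOs. Then $\mathcal T$ is $\mathcal R$-bounded*

1. *on $L^p(w;E)$, for all $1<p<\infty$ and $w\in A_p$;*
2. *on $L^{p_1}(w_1;L^{p_2}(w_2;\dots L^{p_N}(w_N;E)\dots))$, for all $1<p_k<\infty$ and $w_k\in A_{p_k}(\mathbb R^{d_k})$, and likewise for any other order of the variables.*

Every UMD function lattice has $(\alpha)$, so this contains the main theorem of [HMV]. The hypothesis on $E$ cannot be weakened.

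**Theorem B.** *Let $N\ge2$ and $1<p_1,\dots,p_N<\infty$. A Banach space $E$ is a UMD space with property $(\alpha)$ if and only if every $N$-parameter CZO extends boundedly to $L^{p_1}(\mathbb R^{d_1};\dots L^{p_N}(\mathbb R^{d_N};E)\dots)$.*

The necessity of UMD and $(\alpha)$ is essentially known from multiplier theory [Bo, La, HW]. The sufficiency is the new part.

**Theorem C.** *Let $E$ be any UMD space, $1<p<\infty$ and $w\in A_p$. Every full paraproduct $\Pi_b^A$ in (2.3), standard or mixed, satisfies*
$$\|\Pi_b^Af\|_{L^p(w;E)}\le C\|b\|_{\rm BMO}\|f\|_{L^p(w;E)},$$
*where $\|b\|_{\rm BMO}$ is the dyadic product BMO norm. If $E$ also has $(\alpha)$, then for each fixed grid the family $\{\Pi_b^A:\|b\|_{\rm BMO}\le1\}$ is $\mathcal R$-bounded.*

The last assertion settles the question from [HMV], in any number of parameters. The first assertion also covers the Schatten classes $S^s$, $1<s<\infty$, $s\ne2$. These fail $(\alpha)$ and hence embed in no UMD lattice.

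### Method

The paraproduct estimates in [HMV] use the lattice maximal function. We replace it by two facts.

* A product BMO sequence factors pointwise into a bounded $\ell^2$-valued function and multipliers with arbitrarily high integrability. Each multiplier is indexed by a cube in *one* parameter only (Lemma 5.1).
* In a UMD space, such multipliers can be removed from random sums (Lemma 4.1).

The first fact is in the spirit of Maurey's factorization arguments and of the tent space factorization of Cohn–Verbitsky [CV]. The second is a localized form of the Maurey–Pisier contraction principle for spaces of finite cotype [MP]. The passage from full to partial paraproducts in §7 is a weighted version of the operator-valued shift method of [HH, HMV].

## 2. Notation and quoted results

Banach spaces are complex; real spaces are handled by complexification. All pairings are bilinear.

Weights satisfy $[w]_{A_p}\le W$, and $\sigma=w^{1-p'}$, so that $[\sigma]_{A_{p'}}\le W^{p'-1}$. Freezing some variables of $w$ gives, almost everywhere, an $A_p$ weight of the remaining variables with constant at most $W$. Unless stated otherwise, implicit constants depend only on the dimensions, $E$, $p$ and $W$.

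### Random sums

The letters $\varepsilon,\varepsilon',\varepsilon^k$ denote independent families of independent random signs. For a Banach-valued function $F$ of $x$ and of the signs, put
$$\|F\|_{p,w}=\Big(\mathbb E\int\|F(x)\|^pw(x)\,dx\Big)^{1/p}.$$
A family of operators on $L^p(w;E)$ is *$\mathcal R$-bounded* if
$$\Big\|\sum_\nu\varepsilon_\nu T_\nu f_\nu\Big\|_{p,w}\le C\Big\|\sum_\nu\varepsilon_\nu f_\nu\Big\|_{p,w}$$
for all finite choices of members $T_\nu$ and functions $f_\nu$.

We use the contraction principle, the Kahane–Khintchine inequality, and the following standard facts about a UMD space $E$; see [HNVW].

* $E$ is reflexive, and $E^*$ and $L^r([0,1];E)$, $1<r<\infty$, are UMD. They have $(\alpha)$ if $E$ does.
* Property $(\alpha)$ is equivalent, for any $1\le s<\infty$, to
$$\Big\|\sum_{a,b}\varepsilon_a\varepsilon'_be_{ab}\Big\|_{L^s(\mathbb P;E)}\approx\Big\|\sum_{a,b}\varepsilon_{ab}e_{ab}\Big\|_{L^s(\mathbb P;E)}.\tag{2.1}$$
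* $L^p(\mu;E)$ has finite cotype, with exponent and constant independent of $\mu$.
* $E$ is $K$-convex. Hence the $\mathcal R$-bound of a family is comparable, with constants depending only on $E$ and $p$, to the best $C$ in
$$\Big|\sum_\nu\langle T_\nu f_\nu,g_\nu\rangle\Big|\le C\Big\|\sum_\nu\varepsilon_\nu f_\nu\Big\|_{p,w}\Big\|\sum_\nu\varepsilon_\nu g_\nu\Big\|_{p',\sigma},\tag{2.2}$$
where the $g_\nu$ are $E^*$-valued.

It suffices to check (2.2) on *test functions*: finite sums of tensor products of functions in $C_c^\infty(\mathbb R^{d_k})$, with coefficients in $E$ or $E^*$.

### Model operators

Let $\mathcal D_k$ be a dyadic grid in $\mathbb R^{d_k}$. For $A\subset\{1,\dots,N\}$, let $\mathcal D_A$ be the set of rectangles $I=\prod_{k\in A}I_k$ with $I_k\in\mathcal D_k$. We write $x_A=(x_k)_{k\in A}$, and $\langle\cdot,\cdot\rangle_A$ for the integral pairing in these variables. The $i$-th dyadic ancestor of $P$ is $P^{(i)}$, taken coordinatewise for rectangles.

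Let $h_I=\bigotimes_k h_{I_k}$ be a product of cancellative $L^2$-normalized Haar functions, and let $h_I^0=|h_I|=|I|^{-1/2}1_I$. A cube in $\mathbb R^{d_k}$ carries $2^{d_k}-1$ cancellative Haar functions. After splitting each operator into boundedly many pieces, we may fix one Haar signature per parameter on the input side, and one on the output side. We suppress the signatures from the notation.

For a scalar sequence $b=(b_R)$ indexed by dyadic rectangles, put
$$\|b\|_{\rm BMO}^2=\sup_O\frac1{|O|}\sum_{R\subset O}|b_R|^2,$$
where $O$ runs over unions of dyadic rectangles with $0<|O|<\infty$. If the parameters are partitioned as $A\sqcup B$, the corresponding *full paraproduct* is
$$\Pi_b^Af=\sum_{I\in\mathcal D_A}\sum_{J\in\mathcal D_B}b_{I\times J}\Big\langle f,h_I\otimes\frac{1_J}{|J|}\Big\rangle\frac{1_I}{|I|}\otimes h_J.\tag{2.3}$$
Either set may be empty, and empty products equal $1$.

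Now let $\{1,\dots,N\}=S\sqcup A\sqcup B$ and $i,j\in\mathbb N_0^S$. A *model operator* is an operator of the form
$$Uf=\sum_{K\in\mathcal D_S}\ \sum_{P^{(i)}=Q^{(j)}=K}\frac{|P|^{1/2}|Q|^{1/2}}{|K|}\,h_Q\otimes\Pi^A_{b^{P,Q}}\langle f,h_P\rangle_S,\qquad\|b^{P,Q}\|_{\rm BMO}\le1.\tag{2.4}$$
The paraproducts act in the variables $x_{A\cup B}$. If $A\cup B=\emptyset$, they are scalars of modulus at most $1$. Thus (2.4) covers cancellative shifts, partial paraproducts and full paraproducts.

The *type* $\mathfrak t$ of $U$ consists of $S,A,B,i,j$ and the Haar signatures. Put
$$|\mathfrak t|=\sum_{k\in S}\max(i_k,j_k),\qquad\Gamma(\mathfrak t)=\prod_{k\in S}\big(1+\min(i_k,j_k)\big).$$
We call $U$ *finite* if only finitely many coefficients $b_R^{P,Q}$ are nonzero.

**Representation theorem** ([Hy] for $N=1$, [Ma] for $N=2$, [Ou] in general). *For a uniform family $\mathcal T$ there is a constant $C_{\mathcal T}$ such that, for every $T\in\mathcal T$ and all test functions $f,g$,*
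$$\langle Tf,g\rangle=C_{\mathcal T}\,\mathbb E_\omega\sum_{\mathfrak t}2^{-\delta|\mathfrak t|/2}\langle U^T_{\omega,\mathfrak t}f,g\rangle.\tag{2.5}$$
*Here $\omega$ parametrizes the standard random dyadic grids, whose law does not depend on $T$, and $U^T_{\omega,\mathfrak t}$ is a model operator of type $\mathfrak t$ in the grids $\omega$.*

In [Ou] the terms with $A\cup B\neq\emptyset$ are called noncancellative shifts, and their form is identified in §5 of that paper; see also [HMV, §§7–8]. The identity passes from scalar to vector-valued test functions by linearity. It is the only property of CZOs used to prove Theorem A.

## 3. Three weighted one-parameter estimates

In this section and the next we work in $\mathbb R^n$, with one grid $\mathcal D$ and a one-parameter weight $w$. By the openness of the $A_p$ condition, we can fix $r=r(n,p,W)\in(1,p)$ with $[w]_{A_{p/r}}\lesssim1$.

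Given $i\ge0$, choose independently for each $K\in\mathcal D$ a uniformly distributed cube $P$ with $P^{(i)}=K$. Realize these choices on $[0,1]$, and let $\chi_P$ be the indicator of the event that $P$ is chosen. Thus $\int_0^1\chi_P=|P|/|K|$. Put $\widetilde E=L^r([0,1];E)$.

**Lemma 3.1.** *Let $E$ be UMD and let $\mathcal K\subset\mathcal D$ be finite. Then*
$$\Big\|\sum_{Q\in\mathcal K}\varepsilon_Qh_Q^0\langle f,h_Q\rangle\Big\|_{p,w}\approx\Big\|\sum_{Q\in\mathcal K}h_Q\langle f,h_Q\rangle\Big\|_{p,w}\lesssim\|f\|_{p,w}.\tag{3.1}$$
*For every finite list of dyadic cubes $Q_a$, with repetitions allowed,*
$$\Big\|\sum_a\varepsilon_a1_{Q_a}\langle f_a\rangle_{Q_a}\Big\|_{p,w}\lesssim\Big\|\sum_a\varepsilon_af_a\Big\|_{p,w}.\tag{3.2}$$
*Finally, with the function on the left taking values in $\widetilde E$,*
$$\Big\|\sum_{K\in\mathcal K}\varepsilon_K1_K\sum_{P^{(i)}=K}\chi_P|P|^{-1/2}\langle f,h_P\rangle\Big\|_{p,w}\lesssim(1+i)\|f\|_{p,w}.\tag{3.3}$$

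*Proof.* We first record a standard way of inserting the weight. Let $T=\sum_{K\in\mathcal K}T_K$ map $X$-valued functions linearly to $Y$-valued functions. Assume that:

* $T_Kf=T_K(1_Kf)$, and this function is supported on $K$ and constant on each child of $K$;
* every subsum of $\sum_KT_K$ has norm at most $\Lambda$ from $L^r(X)$ to $L^r(Y)$.

On a dyadic cube $Q$ we then have $Tf=y_Q+\sum_{K\subset Q}T_K(1_Qf)$, with $y_Q$ constant. Hence
$$\big\langle\,\big|\,\|Tf\|_Y-\|y_Q\|_Y\big|\,\big\rangle_Q\le\Lambda\langle\|f\|_X^r\rangle_Q^{1/r}.$$
So the dyadic sharp function of $\|Tf\|_Y$ is at most $2\Lambda(M\|f\|_X^r)^{1/r}$, where $M$ is the dyadic maximal operator. The function $\|Tf\|_Y$ is bounded and compactly supported. The weighted dyadic Fefferman–Stein inequality and the boundedness of $M$ on $L^{p/r}(w)$ (see [Du, Ch. 7]) give
$$\|Tf\|_{L^p(w;Y)}\lesssim\Lambda\|f\|_{L^p(w;X)}.\tag{3.4}$$

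For (3.1), take $T_Kf=\pm\langle f,h_K\rangle h_K$. These sums are uniformly bounded on $L^r(E)$ by the UMD property. Applying (3.4) twice shows that changing signs in a finite Haar sum gives an equivalent $L^p(w;E)$ norm. Now average over the signs, and note that $(\varepsilon_Qh_Q(x))_Q$ and $(\varepsilon_Qh^0_Q(x))_Q$ have the same law.

For (3.2), let $X=Y$ be the space of sequences $(e_a)$ with norm $\|\sum_a\varepsilon_ae_a\|_{L^r(\mathbb P;E)}$. Let $T_K$ replace $f_a$ by $1_K\langle f_a\rangle_K$ if $Q_a=K$, and by $0$ otherwise. The $L^r$ bound is Bourgain's vector-valued Stein inequality [HNVW, Theorem 4.2.23]. Apply (3.4) and the Kahane–Khintchine inequality.

For (3.3), take $X=E$ and $Y=L^r(\mathbb P;\widetilde E)$, and let $T_Kf$ be the $K$-th summand. Split any subfamily of $\mathcal K$ into $i+1$ classes according to the generation of $K$ modulo $i+1$. The function
$$d_K=\sum_{P^{(i)}=K}\langle f,h_P\rangle h_P$$
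is supported on $K$, has mean zero, and is constant on the cubes $i+1$ generations below $K$. Let $y_K$ be independent and uniformly distributed in $K$. Within each class, the decoupling inequality [HH, Theorem 3.1] gives
$$\Big(\mathbb E_\varepsilon\mathbb E_y\int\Big\|\sum_K\varepsilon_K1_K(x)d_K(y_K)\Big\|^rdx\Big)^{1/r}\lesssim\Big\|\sum_Kd_K\Big\|_{L^r(E)}\lesssim\|f\|_{L^r(E)}.$$
If $y_K\in P$, then $d_K(y_K)=\pm|P|^{-1/2}\langle f,h_P\rangle$, and the sign is absorbed by $\varepsilon_K$. So the left side equals $\|\sum_KT_Kf\|_{L^r(Y)}$. Summing over the classes gives $\Lambda\lesssim1+i$. Apply (3.4) and the Kahane–Khintchine inequality. ∎

## 4. Removing unbounded multipliers

A *step function* is a finite linear combination of indicators of dyadic cubes, or of dyadic rectangles in the multi-parameter case.

**Lemma 4.1.** *Let $E$ be UMD. There is $\theta_0=\theta_0(n,E,p,W)>0$ with the following property. Take finitely many cubes $Q_a\in\mathcal D$, with repetitions allowed, vectors $e_a\in E$, and step functions $u_a\ge0$ with $\langle u_a\rangle_{Q_a}\le1$. Then, for $0<\theta\le\theta_0$,*
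$$\Big\|\sum_a\varepsilon_au_a^\theta1_{Q_a}e_a\Big\|_{p,w}\lesssim\Big\|\sum_a\varepsilon_a1_{Q_a}e_a\Big\|_{p,w}.$$

*Proof.* Write $\|\cdot\|=\|\cdot\|_{p,w}$ and $\lambda=2^{n+1}$. Let $\mathcal S_{a,0}=\{Q_a\}$. For $m\ge1$, let $\mathcal S_{a,m}$ consist of the maximal dyadic cubes $Q\subset Q_a$ with $\langle u_a\rangle_Q>\lambda^m$. These families are finite, and they are empty for large $m$. Their unions $O_{a,m}$ decrease with $m$.

For $Q\in\mathcal S_{a,m}$ we have $\langle u_a\rangle_Q\le2^n\lambda^m$. This holds by maximality if $m\ge1$, and by hypothesis if $m=0$. Therefore
$$|Q\cap O_{a,m+1}|\le\lambda^{-m-1}\int_Qu_a\le\tfrac12|Q|.\tag{4.1}$$
Put
$$G_m=\sum_a\varepsilon_a1_{O_{a,m}}e_a,\qquad D_m=G_m-G_{m+1}.$$

*Step 1: $\|G_m\|\lesssim\|D_m\|$.* The cubes of $\mathcal S_{a,m}$ are disjoint. So, without changing norms, we may replace $\varepsilon_a$ on each such cube $Q$ by an independent sign $\varepsilon_{a,Q}$. By (4.1), the contraction principle and (3.2),
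$$\begin{aligned}\|G_m\|&=\Big\|\sum_a\sum_{Q\in\mathcal S_{a,m}}\varepsilon_{a,Q}1_Qe_a\Big\|\le2\Big\|\sum_{a,Q}\varepsilon_{a,Q}1_Q\big\langle1_{Q\setminus O_{a,m+1}}e_a\big\rangle_Q\Big\|\\&\lesssim\Big\|\sum_{a,Q}\varepsilon_{a,Q}1_{Q\setminus O_{a,m+1}}e_a\Big\|=\|D_m\|.\end{aligned}$$

*Step 2: geometric decay.* For each $a$, the sets $O_{a,m}\setminus O_{a,m+1}$ with $m\ge l$ partition $O_{a,l}$. By the symmetry of the $\varepsilon_a$, it follows that $\|\sum_{m\ge l}\pm D_m\|=\|G_l\|$ for every choice of signs.

The space $L^p(w\,dx\times\mathbb P;E)$ has cotype $q$ for some $q<\infty$. Hence $\sum_{m\ge l}\|D_m\|^q\lesssim\|G_l\|^q$. Together with Step 1, this gives $C_0=C_0(n,E,p,W)\ge2$ such that
$$t_l:=\sum_{m\ge l}\|G_m\|^q\le C_0\|G_l\|^q=C_0(t_l-t_{l+1}).$$
Thus $t_{l+1}\le(1-1/C_0)t_l$. With $\rho=(1-1/C_0)^{1/q}<1$ we obtain
$$\|G_m\|\le C_0^{1/q}\rho^m\|G_0\|.$$

*Step 3: summation.* We have $u_a\le\lambda^{m+1}$ on $Q_a\setminus O_{a,m+1}$. Hence
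$$u_a^\theta1_{Q_a}\le\sum_{m\ge0}\lambda^{(m+1)\theta}1_{O_{a,m}}.$$
Choose $\theta_0$ with $\lambda^{\theta_0}\rho<1$. The contraction principle, applied at each point, gives
$$\Big\|\sum_a\varepsilon_au_a^\theta1_{Q_a}e_a\Big\|\le\sum_{m\ge0}\lambda^{(m+1)\theta}\|G_m\|\lesssim\|G_0\|.\qquad∎$$

## 5. A factorization of product BMO

We return to $N$ parameters. For $Q\in\mathcal D_k$, let $\langle v\rangle_{Q,k}$ be the average of $v$ over $x_k\in Q$. It is a function of the other variables.

The square function $(\sum_R|b_R|^21_R/|R|)^{1/2}$ of a BMO sequence need not be bounded. The next lemma says that it becomes bounded after a mild correction.

**Lemma 5.1.** *Let $\mathcal Q_k\subset\mathcal D_k$ be finite and nonempty. Let $b$ be supported on $\mathcal Q=\mathcal Q_1\times\dots\times\mathcal Q_N$, with $\|b\|_{\rm BMO}\le1$. Let $0<\theta\le\frac12$ and $\tau=2\theta/N$.*

*Then there are step functions $u_{k,Q}\ge0$ on $\mathbb R^d$, for $1\le k\le N$ and $Q\in\mathcal Q_k$, which are positive on every rectangle of $\mathcal Q$ and satisfy, everywhere,*
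$$\langle u_{k,Q}\rangle_{Q,k}\le1,\qquad\sum_{R\in\mathcal Q,\ R\ni x}\frac{|b_R|^2}{|R|}\prod_{k=1}^Nu_{k,R_k}(x)^{-\tau}\le C_{N,\theta}.\tag{5.1}$$
*Consequently, for all $x$ and all scalars $c_R$,*
$$\sum_{R\in\mathcal Q}|b_R|\,h_R^0(x)\,|c_R|\le C_{N,\theta}^{1/2}\sum_{k=1}^N\Big(\sum_{R\in\mathcal Q}u_{k,R_k}(x)^{2\theta}|c_R|^2\Big)^{1/2}.\tag{5.2}$$

*Proof.* Let $X=\prod_k\big(\bigcup\mathcal Q_k\big)$. Partition $X$ into products of dyadic cubes of one side length, smaller than that of every cube in the $\mathcal Q_k$. Let $V$ be the finite-dimensional space of real functions on $X$ that are constant on these cells. We extend such functions by zero outside $X$.

Let $\mathcal U$ be the convex set of families $u=(u_{k,Q})$ of strictly positive elements of $V$ with $\langle u_{k,Q}\rangle_{Q,k}\le1$. For $u\in\mathcal U$, let $F_u\in V$ be the sum in (5.1). The function
$$(t_1,\dots,t_N)\mapsto\prod_kt_k^{-\tau}=\exp\Big(-\tau\sum_k\log t_k\Big)$$
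is convex on $(0,\infty)^N$. So $u\mapsto F_u(x)$ is convex for each $x$.

Put $q=1+\tau$ and $C_1=(q')^{Nq}$.

*Step 1: for each strictly positive $v\in V$ there is $u\in\mathcal U$ with*
$$\int F_u\,v^q\le C_1\int v^q.\tag{5.3}$$
Take $u_{k,Q}=v/\langle v\rangle_{Q,k}$ on $X$. Then $u\in\mathcal U$, and
$$\int F_u\,v^q=\sum_R|b_R|^2\Big\langle v^{1-(N-1)\tau}\prod_k\langle v\rangle_{R_k,k}^{\tau}\Big\rangle_R.$$
We claim that the last average is at most $\langle v\rangle_R^q$. For $N=1$ this is an equality.

For $N\ge2$ we use the Loomis–Whitney inequality on a product of $N$ probability spaces (see [Fin]). It states that if $g_k\ge0$ does not depend on the $k$-th variable, then
$$\int\prod_kg_k^{1/(N-1)}\le\prod_k\Big(\int g_k\Big)^{1/(N-1)}.$$
Thus $H=\prod_k\langle v\rangle_{R_k,k}^{1/(N-1)}$ satisfies $\langle H\rangle_R\le\langle v\rangle_R^{N/(N-1)}$. Put $s=(N-1)\tau\in(0,1)$. By Hölder's inequality, the average in question is
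$$\langle v^{1-s}H^s\rangle_R\le\langle v\rangle_R^{1-s}\langle H\rangle_R^s\le\langle v\rangle_R^{1-s+N\tau}=\langle v\rangle_R^q.$$
This proves the claim.

Let $\mathcal M$ be the dyadic strong maximal operator. By Doob's inequality in each parameter, its norm on $L^q$ is at most $(q')^N$. If $\langle v\rangle_R>t$, then $R\subset\{\mathcal Mv>t\}$. The BMO condition therefore gives
$$\sum_R|b_R|^2\langle v\rangle_R^q=\int_0^\infty qt^{q-1}\sum_{\langle v\rangle_R>t}|b_R|^2\,dt\le\int(\mathcal Mv)^q\le C_1\int v^q.$$
This proves (5.3).

*Step 2: separation.* Consider the convex subsets of $V$
$$\mathcal C=\{G:G\ge F_u\text{ for some }u\in\mathcal U\},\qquad\mathcal O=\{G:G<2C_1\text{ on }X\}.$$
Both are nonempty, and $\mathcal O$ is open. Suppose they are disjoint. Then there is a nonzero $\phi\in V$ such that $\int G\phi\le\int G'\phi$ for all $G\in\mathcal O$ and $G'\in\mathcal C$.

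The set $\mathcal O$ is stable under subtraction of nonnegative functions, so $\phi\ge0$. Letting $G$ tend to the constant $2C_1$, we get
$$2C_1\int\phi\le\int F_u\phi\qquad\text{for all }u\in\mathcal U.$$
Choose $\kappa>0$ with $\kappa|X|<\int\phi$, and apply Step 1 to $v=(\phi+\kappa)^{1/q}$ on $X$. The resulting $u$ satisfies
$$\int F_u\phi\le C_1\int_X(\phi+\kappa)<2C_1\int\phi,$$
a contradiction. So some $u\in\mathcal U$ satisfies (5.1) with $C_{N,\theta}=2C_1$.

Finally, (5.2) follows from (5.1), the Cauchy–Schwarz inequality and
$$\prod_ku_{k,R_k}^\tau\le\max_ku_{k,R_k}^{N\tau}\le\sum_ku_{k,R_k}^{2\theta}.\qquad∎$$

## 6. Proof of Theorem C

Take finitely many paraproducts $\Pi_\nu=\Pi^A_{b^\nu}$ with $\|b^\nu\|_{\rm BMO}\le1$. Assume that *either there is only one index $\nu$, or $E$ has $(\alpha)$*. We prove (2.2) with $C\lesssim1$, which gives both assertions of the theorem.

Assume first that all $b^\nu$ are supported on one finite product set $\mathcal Q$. Below, $R=I\times J$ ranges over $\mathcal Q$, with $I\in\mathcal D_A$ and $J\in\mathcal D_B$. Put
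$$F_I^\nu(x)=h_I^0(x_A)\,\langle f_\nu,h_I\rangle_A(x_B),\qquad G_J^\nu(x)=h_J^0(x_B)\,\langle g_\nu,h_J\rangle_B(x_A).$$
Since $1_R/|R|=h_R^0\,h_I^0\,h_J^0$, Fubini's theorem gives
$$\langle\Pi_\nu f_\nu,g_\nu\rangle=\int\sum_{R=I\times J}b_R^\nu\,h_R^0(x)\,\big\langle F_I^\nu(x),G_J^\nu(x)\big\rangle\,dx.$$

Choose $\theta\in(0,\frac12]$ so small that Lemma 4.1 applies, in each dimension $d_k$, both to $(E,p,W)$ and to $(E^*,p',W^{p'-1})$. Let $u^\nu_{k,Q}$ be the functions that Lemma 5.1 gives for $b^\nu$. By (5.2),
$$\Big|\sum_\nu\langle\Pi_\nu f_\nu,g_\nu\rangle\Big|\lesssim\sum_{k=1}^N\Sigma_k,\qquad\Sigma_k=\int\sum_\nu\Big(\sum_{R=I\times J}(u^\nu_{k,R_k})^{2\theta}\big|\langle F_I^\nu,G_J^\nu\rangle\big|^2\Big)^{1/2}dx.$$

Suppose that $k\in A$. Introduce the product signs $\varepsilon_I=\prod_{l\in A}\varepsilon^l_{I_l}$ and $\varepsilon_J=\prod_{l\in B}\varepsilon^l_{J_l}$, and set
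$$\Phi_\nu=\sum_I\varepsilon_I\,(u^\nu_{k,I_k})^\theta F_I^\nu,\qquad\Psi_\nu=\sum_J\varepsilon_JG_J^\nu.$$
The $N$-fold scalar Khintchine inequality states that
$$\Big(\sum_R|c_R|^2\Big)^{1/2}\le C_N\,\mathbb E\Big|\sum_R\varepsilon^1_{R_1}\cdots\varepsilon^N_{R_N}c_R\Big|.$$
Hence
$$\Sigma_k\lesssim\mathbb E\int\sum_\nu|\langle\Phi_\nu(x),\Psi_\nu(x)\rangle|\,dx.$$

Fix $x$ and the signs $\varepsilon^l$. Choose unimodular numbers $\zeta_\nu$ with $\zeta_\nu\langle\Phi_\nu,\Psi_\nu\rangle\ge0$. Then $\sum_\nu|\langle\Phi_\nu,\Psi_\nu\rangle|$ is the average, over new signs $\varepsilon_\nu$, of
$$\Big\langle\sum_\nu\varepsilon_\nu\zeta_\nu\Phi_\nu,\ \sum_\nu\varepsilon_\nu\Psi_\nu\Big\rangle.$$
Apply Hölder's inequality in the new signs, and remove the $\zeta_\nu$ by the contraction principle. Then apply Hölder's inequality in the remaining variables, using $w^{1/p}\sigma^{1/p'}=1$. This gives
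$$\Sigma_k\lesssim\Big\|\sum_\nu\varepsilon_\nu\Phi_\nu\Big\|_{p,w}\Big\|\sum_\nu\varepsilon_\nu\Psi_\nu\Big\|_{p',\sigma}.\tag{6.1}$$

For the second factor, apply (3.1) to $\sum_\nu\varepsilon_\nu g_\nu$ in each variable of $B$ in turn. This bounds it by a constant times $\|\sum_\nu\varepsilon_\nu g_\nu\|_{p',\sigma}$.

For the first factor, freeze $x_l$ and $\varepsilon^l$ for all $l\ne k$. Then
$$\sum_\nu\varepsilon_\nu\Phi_\nu=\sum_\nu\sum_{Q\in\mathcal Q_k}\varepsilon_\nu\varepsilon_Q^k\,(u^\nu_{k,Q})^\theta\,1_Q(x_k)\,e_{\nu,Q},$$
where the vectors
$$e_{\nu,Q}=|Q|^{-1/2}\sum_{I:\,I_k=Q}\Big(\prod_{l\in A\setminus\{k\}}\varepsilon^l_{I_l}h^0_{I_l}(x_l)\Big)\langle f_\nu,h_I\rangle_A(x_B)$$
do not depend on $x_k$. As a function of $x_k$, each $u^\nu_{k,Q}$ is a step function with average at most $1$ over $Q$.

Up to equivalence of norms, we may replace $\varepsilon_\nu\varepsilon^k_Q$ by independent signs $\varepsilon_{\nu,Q}$. This is trivial for a single $\nu$, and it is (2.1) otherwise. Apply Lemma 4.1 in the variable $x_k$, with indices $a=(\nu,Q)$. Then change the signs back and integrate over the frozen variables:
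$$\Big\|\sum_\nu\varepsilon_\nu\Phi_\nu\Big\|_{p,w}\lesssim\Big\|\sum_I\varepsilon_I\,h_I^0\otimes\Big\langle\sum_\nu\varepsilon_\nu f_\nu,h_I\Big\rangle_A\Big\|_{p,w}\lesssim\Big\|\sum_\nu\varepsilon_\nu f_\nu\Big\|_{p,w}.$$
The last step is (3.1) in each variable of $A$.

If $k\in B$, put the factor $(u^\nu_{k,J_k})^\theta$ into $\Psi_\nu$ instead, and use Lemma 4.1 in $L^{p'}(\sigma;E^*)$. This proves (2.2) for finitely supported symbols.

To remove this restriction, note that the BMO norm does not increase when coefficients are deleted or multiplied by unimodular numbers. The finite case with $E=\mathbb C$ therefore shows that the series for $\langle\Pi_b^Af,g\rangle$ converges absolutely for scalar test functions. By linearity it does so for vector-valued test functions. So (2.2) passes from finite truncations to the limit. ∎

## 7. Proof of Theorem A

**Proposition 7.1.** *Let $E$ be a UMD space with $(\alpha)$. For fixed grids and a fixed type $\mathfrak t$, the family of all model operators of type $\mathfrak t$ has $\mathcal R$-bound $\lesssim\Gamma(\mathfrak t)$ on $L^p(w;E)$.*

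*Proof.* By the truncation argument at the end of §6, it suffices to treat finite model operators. We induct on $|S|$, proving the statement simultaneously for all $E,p,W$ and all numbers of parameters. If $S=\emptyset$, the statement is Theorem C, or the contraction principle when there are no variables at all.

Fix $k\in S$. Let $\mathfrak t'$ be the type obtained by deleting the $k$-th parameter. We prove the bound
$$\lesssim(1+i_k)\,\Gamma(\mathfrak t').\tag{7.1}$$
This is enough. Indeed, taking adjoints exchanges $i$ with $j$ and $A$ with $B$. So (7.1) on $L^{p'}(\sigma;E^*)$, together with (2.2), also gives the bound $\lesssim(1+j_k)\Gamma(\mathfrak t')$.

Write $x=(t,x')$ with $t=x_k$. From now on $K,P,Q$ are cubes of $\mathcal D_k$ with $P^{(i_k)}=Q^{(j_k)}=K$, and $K$ ranges over a finite set. Given operators $U_\nu$ and functions $f_\nu$, put
$$f_{\nu,P}(x')=|P|^{-1/2}\int f_\nu(t,x')h_P(t)\,dt.$$
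By (2.4),
$$U_\nu f_\nu(t,x')=\sum_K\sum_Q|Q|^{1/2}h_Q(t)\sum_P\frac{|P|}{|K|}\,V_{\nu,P,Q}f_{\nu,P}(x'),$$
where the $V_{\nu,P,Q}$ are model operators of type $\mathfrak t'$ in $x'$. Set
$$V^t_{\nu,P}=\sum_Q1_Q(t)V_{\nu,P,Q}.$$
At most one term is nonzero. So $V^t_{\nu,P}$ is again of type $\mathfrak t'$, and it vanishes for $t\notin K$.

Apply (3.1) in the variable $t$. Each $K\ni t$ has exactly one $Q\ni t$, so the new random signs may be indexed by $K$. We obtain
$$\Big\|\sum_\nu\varepsilon_\nu U_\nu f_\nu\Big\|_{p,w}\lesssim\Big\|\sum_{\nu,K}\varepsilon_\nu\varepsilon'_K\sum_P\frac{|P|}{|K|}V^t_{\nu,P}f_{\nu,P}\Big\|_{p,w}.\tag{7.2}$$

Take $r$, $\chi_P$ and $\widetilde E$ from §3, with $n=d_k$ and $i=i_k$. For all vectors $e_{\nu,P}\in E$,
$$\Big\|\sum_{\nu,K}\varepsilon_\nu\varepsilon'_K\sum_P\chi_Pe_{\nu,P}\Big\|_{L^p(\mathbb P;\widetilde E)}\approx\Big\|\sum_{\nu,K,P}\varepsilon_{\nu,P}\chi_Pe_{\nu,P}\Big\|_{L^p(\mathbb P;\widetilde E)}.\tag{7.3}$$
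To see this, replace $p$ by $r$ using the Kahane–Khintchine inequality, iterated on the left side. Then use Fubini's theorem and fix a point of $[0,1]$. For each $K$ exactly one $\chi_P$ is nonzero there, so (7.3) reduces to (2.1).

In the following chain all functions are $\widetilde E$-valued. Since $\int_0^1\chi_P=|P|/|K|$, Jensen's inequality bounds the right side of (7.2) by
$$\begin{aligned}
\Big\|\sum_{\nu,K}\varepsilon_\nu\varepsilon'_K\sum_P\chi_PV^t_{\nu,P}f_{\nu,P}\Big\|_{p,w}
&\approx\Big\|\sum_{\nu,K,P}\varepsilon_{\nu,P}V^t_{\nu,P}\big(1_K(t)\chi_Pf_{\nu,P}\big)\Big\|_{p,w}\\
&\lesssim\Gamma(\mathfrak t')\Big\|\sum_{\nu,K,P}\varepsilon_{\nu,P}1_K(t)\chi_Pf_{\nu,P}\Big\|_{p,w}\\
&\approx\Gamma(\mathfrak t')\Big\|\sum_K\varepsilon'_K1_K(t)\sum_P\chi_P\sum_\nu\varepsilon_\nu f_{\nu,P}\Big\|_{p,w}.
\end{aligned}$$
The first and third steps are (7.3). The second is the induction hypothesis on $L^p(w(t,\cdot);\widetilde E)$, for almost every fixed $t$. It applies uniformly in $t$, because $[w(t,\cdot)]_{A_p}\le W$ and $\widetilde E$ is a UMD space with $(\alpha)$ that depends only on $E,d_k,p,W$.

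Finally, freeze $x'$ and the signs $\varepsilon_\nu$, and apply (3.3) in $t$ to $\sum_\nu\varepsilon_\nu f_\nu$. The last norm is then $\lesssim(1+i_k)\|\sum_\nu\varepsilon_\nu f_\nu\|_{p,w}$. This proves (7.1). ∎

*Proof of Theorem A(1).* Take $T_\nu\in\mathcal T$ and test functions $f_\nu,g_\nu$. By (2.5) and Proposition 7.1,
$$\begin{aligned}\Big|\sum_\nu\langle T_\nu f_\nu,g_\nu\rangle\Big|&\le C_{\mathcal T}\,\mathbb E_\omega\sum_{\mathfrak t}2^{-\delta|\mathfrak t|/2}\Big|\sum_\nu\langle U^{T_\nu}_{\omega,\mathfrak t}f_\nu,g_\nu\rangle\Big|\\&\lesssim C_{\mathcal T}\sum_{\mathfrak t}2^{-\delta|\mathfrak t|/2}\,\Gamma(\mathfrak t)\,\Big\|\sum_\nu\varepsilon_\nu f_\nu\Big\|_{p,w}\Big\|\sum_\nu\varepsilon_\nu g_\nu\Big\|_{p',\sigma}.\end{aligned}$$
The series over $\mathfrak t$ converges, so (2.2) holds. ∎

*Proof of Theorem A(2).* We use Rubio de Francia's extrapolation theorem for the basis of rectangles [CMP, Ch. 3]. It concerns families of pairs $(F,G)$ of nonnegative functions and the estimate
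$$\|G\|_{L^p(w)}\le C(p,W)\|F\|_{L^p(w)}\qquad\text{whenever }[w]_{A_p}\le W.\tag{7.4}$$
If this holds for one $p\in(1,\infty)$ and all $W$, then it holds for all $p\in(1,\infty)$ and all $W$.

By part (1) and the Kahane–Khintchine inequality, (7.4) holds for the pairs
$$F(x)=\mathbb E\Big\|\sum_\nu\varepsilon_\nu f_\nu(x)\Big\|_E,\qquad G(x)=\mathbb E\Big\|\sum_\nu\varepsilon_\nu T_\nu f_\nu(x)\Big\|_E.$$
Take $p=p_N$ and $w=w'\otimes w_N$, where $w'$ is any $A_{p_N}$ weight in the first $N-1$ parameters. It follows that the functions $\|F\|_{L^{p_N}(w_N)}$ and $\|G\|_{L^{p_N}(w_N)}$ of $(x_1,\dots,x_{N-1})$ satisfy (7.4) in $N-1$ parameters for $p=p_N$. By extrapolation they satisfy it for all $p$.

Repeating this step bounds the weighted mixed norm of $G$ by that of $F$. Apply the Kahane–Khintchine inequality and Fubini's theorem one variable at a time. This shows that these two norms are equivalent to the expected mixed norms of $\sum_\nu\varepsilon_\nu T_\nu f_\nu$ and $\sum_\nu\varepsilon_\nu f_\nu$, which gives the $\mathcal R$-bound. The order of the variables played no role. ∎

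## 8. Proof of Theorem B

Sufficiency is Theorem A(2). For necessity, write $L^{\vec p}(E)$ for the mixed-norm space, and assume that every CZO is bounded on it.

**UMD.** A tensor product of Riesz transforms is a CZO. Test it on $f_1\otimes\varphi$, where $f_1$ is $E$-valued and $\varphi\ne0$ is a fixed scalar test function of the other variables. This shows that a Riesz transform is bounded on $L^{p_1}(\mathbb R^{d_1};E)$. Hence $E$ is UMD; see [Bo] and [HNVW, Ch. 5].

**Property $(\alpha)$.** Fix unit vectors $v_k\in\mathbb R^{d_k}$. Choose smooth functions $m_k$, supported in $\{3/4<|\xi_k|<3/2\}$ and equal to $1$ on the ball $B(v_k,1/8)$. For $a\in\ell^\infty(\mathbb N^2)$, let $T_a$ be the Fourier multiplier with symbol
$$\sum_{j,l\ge1}a_{jl}\,m_1(2^{-j}\xi_1)\,m_2(2^{-l}\xi_2)\prod_{k\ge3}m_k(\xi_k).$$

These are standard product convolution CZOs. Indeed, let $\psi_{k,j}$ be the convolution kernel of $m_k(2^{-j}\cdot)$. The kernel estimates follow from
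$$\sum_j|\partial^\gamma\psi_{k,j}(z)|\le C_\gamma|z|^{-d_k-|\gamma|}.$$
All partial adjoints have bounded symbols, and all $T1$-type terms vanish because $\int\psi_{k,j}=0$.

For test functions $f,g$, the map $a\mapsto\langle T_af,g\rangle$ is continuous on $\ell^\infty$. The closed graph theorem therefore gives
$$\|T_a\|_{L^{\vec p}(E)\to L^{\vec p}(E)}\le C\|a\|_\infty.$$

Choose nonzero Schwartz functions $\eta_k$ with Fourier support in $B(0,1/8)$ for $k=1,2$, and in $B(v_k,1/8)$ for $k\ge3$. Let $e_{jl}\in E$ and $|\alpha_{jl}|\le1$ for $1\le j,l\le n$. For $L\in\mathbb N$ put
$$f_L(x)=\prod_k\eta_k(x_k)\sum_{j,l=1}^n\exp\big(2\pi i(2^{Lj}x_1\cdot v_1+2^{Ll}x_2\cdot v_2)\big)\,e_{jl}.$$
Set $a_{Lj,Ll}=\alpha_{jl}$, and let the other entries of $a$ vanish. Then $T_af_L$ is given by the same formula with $\alpha_{jl}e_{jl}$ in place of $e_{jl}$.

For $k=1,2$, consider the law of $(\exp(2\pi i2^{Lj}x_k\cdot v_k))_{j\le n}$ under the normalized measure $|\eta_k|^{p_k}dx_k$. By the Riemann–Lebesgue lemma, each nontrivial Fourier coefficient of this law tends to $0$ as $L\to\infty$. So the law converges weakly to Haar measure on $\mathbb T^n$.

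The integrands in the two norms of $\|T_af_L\|\le C\|f_L\|$ are fixed, uniformly continuous functions on $\mathbb T^n\times\mathbb T^n$. We may therefore pass to the limit and obtain
$$\Big\|\sum_{j,l}\alpha_{jl}z_jz'_le_{jl}\Big\|_{L^{p_1}(\mathbb T^n;L^{p_2}(\mathbb T^n;E))}\le C\Big\|\sum_{j,l}z_jz'_le_{jl}\Big\|_{L^{p_1}(\mathbb T^n;L^{p_2}(\mathbb T^n;E))}.$$
By the Kahane–Khintchine inequality and the equivalence of Steinhaus and Rademacher sums, this is the defining inequality of property $(\alpha)$. ∎
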